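\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\HH{{\mathbb H}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\cS{{\mathcal S}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{Positivity for inverse powers of stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of Ces\`aro summation that makes the Taylor
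coefficients of $p^{-\beta}$ nonnegative for all real stable polynomials $p$
of bounded degree in each variable. This order does not depend on the number
of variables. We deduce that the half-plane property of a real polynomial is
equivalent to the complete monotonicity of any one of its inverse powers,
divided by an explicit monomial.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This article measures how far the inverse powers of a stable polynomial can be
from having nonnegative Taylor coefficients. The main result is
Theorem~\ref{thm:main}. It says that, for polynomials of degree at most $d$ in
each variable and for the exponent $-\beta$, Ces\`aro summation of order
$\beta d+1$ always restores positivity, and that no lower order does so in all
dimensions. From it we obtain a converse to a theorem of Scott and Sokal that
holds for every exponent and any number of variables.

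Positivity questions of this kind go back to a conjecture of Friedrichs and
Lewy, which was proved by Szeg\H{o}~\cite{Szego} and developed further by
Askey and Gasper~\cite{AG}. Scott and Sokal~\cite{SS} recast them in terms of
complete monotonicity. They showed that if $P^{-\beta}$ is completely monotone
for some $\beta>0$, then the polynomial $P$ has no zeros in the product of the
open right half-planes~\cite[Corollary~2.3]{SS}, and they asked about the
converse for homogeneous $P$. Kozhasov, Micha\l ek and Sturmfels~\cite{KMS}
proved complete monotonicity for elementary symmetric polynomials and large
$\beta$. Wei~\cite{Wei} recently did so for all complete hyperbolic
polynomials, as soon as $\beta$ exceeds a bound that depends only on the number
of variables.

These theorems give no information when the exponent is fixed and the number
$n$ of variables grows, and in that range the literal converse is false. If
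$E_{r,n}$ is the elementary symmetric polynomial of degree $r$ and $\beta>0$,
then $E_{2,n}^{-\beta}$ is completely monotone only for
$\beta\geq (n-2)/2$~\cite{SS}. A similar obstruction for determinants underlies
Br\"and\'en's disproof~\cite{Branden} of the Shirai--Takahashi conjecture on
$\alpha$-permanents. The problem that we solve is to find a correction,
independent of $n$, that removes all such obstructions. For Taylor coefficients
we find the smallest possible one. For complete monotonicity our correction is
optimal up to a factor of two and an additive constant
(Remark~\ref{rmk:lower}). We do not prove~\cite[Conjecture~1.11]{SS}, which
predicts the exponents for which $E_{r,n}$ needs no correction at all
(Remark~\ref{rmk:SS}).

Let $\DD$ be the open unit disc and $\HH$ the open right half-plane.

\begin{definition}
A polynomial $p\in\CC[z_1,\dots,z_n]$ is \emph{stable} if it has no zeros in
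$\DD^n$. A polynomial $P\in\CC[x_1,\dots,x_n]$ has the \emph{half-plane
property} if it has no zeros in $\HH^n$. A smooth function $F$ on
$\RR_{>0}^n$ is \emph{completely monotone} if $(-1)^{|N|}\partial^N F\geq 0$
for all $N\in\NN^n$.
\end{definition}

If $p$ is stable, then $p^{-\beta}$ denotes a holomorphic branch on $\DD^n$,
chosen to be positive at the origin when $p(0)>0$. We use multi-index notation,
so that $(1-z)^{-a}=\prod_j(1-z_j)^{-a_j}$, and we write $[z^N]\Phi$ for the
coefficient of $z^N$ in $\Phi$. For $a\in\RR_{>0}^n$, set
$A^a_N=[z^N](1-z)^{-a}$, which is positive. The \emph{Ces\`aro means} of a
series $\Phi=\sum_k\varphi_kz^k$, of order $a_j-1$ in the $j$th variable, are
the polynomials
\[
\sigma^a_N\Phi=\sum_{0\leq k\leq N}\frac{A^a_{N-k}}{A^a_N}\,\varphi_kz^k,
\qquad N\in\NN^n .
\]
They satisfy
\begin{equation}
\label{eqn:atOne}
A^a_N\,(\sigma^a_N\Phi)(1,\dots,1)=[z^N]\,(1-z)^{-a}\Phi(z).
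\end{equation}

\begin{theorem}
\label{thm:main}
Fix real numbers $\alpha,\beta>0$ and an integer $d\geq1$, and in each dimension
let $a=(\alpha,\dots,\alpha)$. The following are equivalent.
\begin{enumerate}
\item $\alpha\geq\beta d+2$.
\item For every $n$ and every stable $p\in\CC[z_1,\dots,z_n]$ of degree at most
$d$ in each variable, all the means $\sigma_N^a(p^{-\beta})$ are stable.
\item For every $n$ and every stable $p\in\RR[z_1,\dots,z_n]$ of degree at most
$d$ in each variable, with $p(0)>0$, all Taylor coefficients of
$(1-z)^{-a}p(z)^{-\beta}$ are nonnegative.
\end{enumerate}
\end{theorem}

The sufficiency of (1) is proved with a separate degree and order for each
variable. In that form it yields the converse announced above, with no
assumption of homogeneity.

\begin{theorem}
\label{thm:CM}
Let $P\in\RR[x_1,\dots,x_n]$ be positive on $\RR_{>0}^n$ and have degree at most
$d_j$ in $x_j$, where $d_j\geq1$. Fix any $\beta>0$ and any
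$a_j\geq\beta d_j+2$. Then $P$ has the half-plane property if and only if
\[
x_1^{-a_1}\cdots x_n^{-a_n}\,P(x)^{-\beta}
\]
is completely monotone on $\RR_{>0}^n$.
\end{theorem}

The one-variable theory that we use is due to Suffridge~\cite{Suffridge} and
Ruscheweyh~\cite{Rus77,Rus82,Rus92}. The new points are that it can be iterated
over any number of variables without loss, and that the resulting order is
forced in high dimension, already by real multiaffine polynomials and their
powers.

\subsection*{Outline}
Section~\ref{sec:one} collects the facts that we need in one variable. In
Section~\ref{sec:polydisc} we introduce a class of zero-free functions on the
polydisc and show that Ces\`aro means preserve it. The examples that give the
lower bound are constructed in Section~\ref{sec:negative}.
Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:main}
and~\ref{thm:CM}, followed by applications to elementary symmetric polynomials
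and to multivariate gamma distributions.

\section{Ces\`aro means in one variable}
\label{sec:one}

In this section, we state the convolution theorem for prestarlike functions and
check that it applies to Ces\`aro means.

For $b>0$, let $\cS(b)$ be the set of holomorphic functions $\Phi$ on $\DD$ that
have no zeros and satisfy
\[
\Re\frac{z\Phi'(z)}{\Phi(z)}\geq-\frac b2\qquad\text{for } z\in\DD .
\]
The left hand side is harmonic and vanishes at the origin, so the inequality is
automatically strict. Thus $\Phi\in\cS(b)$ exactly when $z\Phi/\Phi(0)$ is
starlike of order $1-b/2$; this order may be negative. Let $*$ denote the
Hadamard, or coefficientwise, product of power series.

\begin{theorem}[{\cite{Suffridge,Rus77}; see \cite[Theorems~2.1 and~2.4]{Rus82}}]
\label{thm:prestarlike}
Let $b>0$, and let $K$ be holomorphic on $\DD$, with $K(0)=1$ and
$K*(1-z)^{-b}\in\cS(b)$. If $\Phi\in\cS(b)$, then $K*\Phi\in\cS(b)$. Moreover,
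for every holomorphic function $h$ on $\DD$, the values on $\DD$ of
\[
\frac{K*(h\Phi)}{K*\Phi}
\]
lie in the closed convex hull of $h(\DD)$.
\end{theorem}

In the usual terminology, the hypothesis says that $zK$ is \emph{prestarlike}
of order $1-b/2$. For Ces\`aro kernels it was established by
Ruscheweyh~\cite{Rus92}, and the case $b=2$ is a theorem of
Egerv\'ary~\cite{Egervary}. Since the precise order matters to us, we include a
short verification.

\begin{lemma}
\label{lem:kernel}
For $b>0$ and $N\in\NN$, the polynomial $\sigma_N^{b+2}\big((1-z)^{-b}\big)$
belongs to $\cS(b)$.
\end{lemma}

\begin{proof}
Define polynomials in $z$ by
\begin{align*}
Q&=[t^N]\,(1-zt)^{-b}(1-t)^{-b-2},\\
G&=[t^N]\,(1-zt)^{-b-1}(1-t)^{-b-1},\\
U_m&=[t^m]\,(1-zt)^{-b-1}(1-t)^{-b-2},
\end{align*}
with $U_{-1}=0$. The polynomial in the statement is $Q/A_N^{b+2}$. The
generating functions show that
\begin{equation}
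\label{eqn:contiguous}
G=U_N-U_{N-1},\qquad Q=U_N-zU_{N-1},\qquad Q'=b\,U_{N-1}.
\end{equation}
Since $A^{b+2}_{m}=\big(1+\tfrac{m}{b+1}\big)A^{b+1}_m$, comparing coefficients
of $z^k$ also gives
\begin{equation}
\label{eqn:polar}
U_N=G+\frac{NG-zG'}{b+1}.
\end{equation}

We have $G(e^{2i\theta})=e^{iN\theta}C_N^{b+1}(\cos\theta)$, where $C^{b+1}_N$ is
the Gegenbauer polynomial. The latter has $N$ distinct zeros in $(-1,1)$, and
$G$ has degree $N$, so all zeros of $G$ lie on the unit circle. If $|\zeta|=1$
and $z\in\DD$, then $\Re\big(z/(z-\zeta)\big)<1/2$. Hence
$\Re(zG'/G)\leq N/2$ on $\DD$, and~\eqref{eqn:polar} implies that
$\Re(U_N/G)\geq1$ there. It follows that
\[
|U_{N-1}|=|U_N-G|<|U_N|\qquad\text{on }\DD .
\]
Thus $\omega=zU_{N-1}/U_N$ is holomorphic on $\DD$, with $|\omega|<1$.
By~\eqref{eqn:contiguous}, the polynomial $Q=(1-\omega)U_N$ has no zeros in
$\DD$, and
\[
\Re\frac{zQ'}{Q}=b\,\Re\frac{\omega}{1-\omega}>-\frac b2 . \qedhere
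\]
\end{proof}

\begin{corollary}
\label{cor:one}
Let $b>0$, $N\in\NN$ and $\Phi\in\cS(b)$. Then $\sigma_N^{b+2}\Phi\in\cS(b)$. If
$h$ is holomorphic on $\DD$ and $\Re h\geq0$, then
\[
\Re\frac{\sigma_N^{b+2}(h\Phi)}{\sigma_N^{b+2}\Phi}\geq0\qquad\text{on }\DD .
\]
\end{corollary}

\begin{proof}
The operator $\sigma_N^{b+2}$ is the Hadamard product with the polynomial
$K=\sigma_N^{b+2}\big((1-z)^{-1}\big)$, and $K(0)=1$. By
Lemma~\ref{lem:kernel}, Theorem~\ref{thm:prestarlike} applies to $K$.
\end{proof}

\section{Ces\`aro means on the polydisc}
\label{sec:polydisc}

In this section, we pass to several variables. We treat them one at a time, as
is customary in proofs of Lee--Yang theorems (see, for instance,~\cite{LS}).
The first step already destroys the form $p^{-\beta}$, so we need a larger class
of functions that survives each step.

\begin{definition}
For $b\in\RR_{>0}^n$, let $\cS(b)$ be the set of holomorphic functions $\Phi$ on
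$\DD^n$ that have no zeros and satisfy
\begin{equation}
\label{eqn:class}
\Re\frac{z_j\partial_j\Phi}{\Phi}\geq-\frac{b_j}{2}
\qquad\text{on }\DD^n,\text{ for } j=1,\dots,n .
\end{equation}
\end{definition}

Note that $\cS(b)\subseteq\cS(b')$ whenever $b\leq b'$ coordinatewise.

\begin{lemma}
\label{lem:stable}
Let $p$ be stable and have degree at most $d_j$ in $z_j$, where $d_j\geq1$. Then
$p^{-\beta}\in\cS(\beta d_1,\dots,\beta d_n)$ for every $\beta>0$.
\end{lemma}

\begin{proof}
Fix values in $\DD$ for the variables other than $z_j$. Then
$p=c\prod_\ell(1-\zeta_\ell z_j)$, where $c\neq0$, there are at most $d_j$
factors, and $|\zeta_\ell|\leq1$. Therefore
\[
\Re\frac{z_j\partial_j(p^{-\beta})}{p^{-\beta}}
=\beta\sum_\ell\Re\frac{\zeta_\ell z_j}{1-\zeta_\ell z_j}
\geq-\frac{\beta d_j}{2}. \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:polydisc}
Let $\Phi\in\cS(b)$, let $a_j=b_j+2$ for $j=1,\dots,n$, and let $N\in\NN^n$.
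Then $\sigma_N^a\Phi\in\cS(b)$. If $h$ is holomorphic on $\DD^n$ and
$\Re h\geq0$, then
\[
\Re\frac{\sigma_N^a(h\Phi)}{\sigma_N^a\Phi}\geq0\qquad\text{on }\DD^n .
\]
\end{theorem}

\begin{proof}
Let $T_i$ be the operator that applies $\sigma^{a_i}_{N_i}$ in the variable
$z_i$ alone. It maps holomorphic functions on $\DD^n$ to holomorphic functions
on $\DD^n$, it commutes with each $z_j\partial_j$, and
$\sigma_N^a=T_n\cdots T_1$.

Let $\Psi\in\cS(b)$, and let $g$ be holomorphic on $\DD^n$ with $\Re g\geq0$.
When the variables other than $z_i$ are fixed, $\Psi$ becomes an element of
$\cS(b_i)$. Corollary~\ref{cor:one} therefore shows that $T_i\Psi$ has no zeros
in $\DD^n$, and that
\begin{equation}
\label{eqn:step}
\Re\frac{T_i(g\Psi)}{T_i\Psi}\geq0\qquad\text{on }\DD^n .
\end{equation}
By~\eqref{eqn:class}, for each $j$ we may take $g$ to be
$g_j=z_j\partial_j\Psi/\Psi+b_j/2$. Since
\[
T_i(g_j\Psi)=z_j\partial_j(T_i\Psi)+\frac{b_j}{2}\,T_i\Psi ,
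\]
the inequality~\eqref{eqn:step} for $g_j$ is the $j$th
inequality~\eqref{eqn:class} for $T_i\Psi$. Hence $T_i\Psi\in\cS(b)$, with the
same vector $b$.

Now set $\Phi_0=\Phi$ and $h_0=h$, and define recursively
\[
\Phi_i=T_i\Phi_{i-1}\qquad\text{and}\qquad
h_i=\frac{T_i(h_{i-1}\Phi_{i-1})}{\Phi_i}.
\]
By the previous paragraph and induction, $\Phi_i\in\cS(b)$, and $h_i$ is
holomorphic with $\Re h_i\geq0$. This proves the theorem, because
$\Phi_n=\sigma_N^a\Phi$ and $h_n\Phi_n=\sigma_N^a(h\Phi)$.
\end{proof}

\begin{corollary}
\label{cor:positive}
Let $p$ be stable and have degree at most $d_j$ in $z_j$, where $d_j\geq1$. Let
$\beta>0$ and $a_j\geq\beta d_j+2$.
\begin{enumerate}
\item Every mean $\sigma_N^a(p^{-\beta})$ is stable.
\item Suppose that $p$ is real and $p(0)>0$. If $h$ is holomorphic on $\DD^n$,
has real Taylor coefficients, and satisfies $\Re h\geq0$, then all Taylor
coefficients of $(1-z)^{-a}p^{-\beta}h$ are nonnegative.
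\end{enumerate}
\end{corollary}

\begin{proof}
Set $b_j=a_j-2$. Then $p^{-\beta}\in\cS(b)$ by Lemma~\ref{lem:stable}, so (1)
follows from Theorem~\ref{thm:polydisc}.

In the situation of (2), the polynomial $\sigma_N^a(p^{-\beta})$ is real,
positive at the origin, and nowhere zero on $[0,1)^n$. It is therefore positive
on $[0,1)^n$. By Theorem~\ref{thm:polydisc}, the real polynomial
$\sigma_N^a(p^{-\beta}h)$ is nonnegative on $[0,1)^n$, and hence also at
$(1,\dots,1)$. The claim now follows from~\eqref{eqn:atOne}.
\end{proof}

\begin{example}
Take $n=1$, $p=1-2z\cos\theta+z^2$ and $h=(1-z^2)/p$. The function $h$ is the
average of $(1+e^{\pm i\theta}z)/(1-e^{\pm i\theta}z)$ over the two signs, so
$\Re h>0$, and
\[
p^{-\beta}h=\sum_{k\geq0}\frac{k+\beta}{\beta}\,C_k^\beta(\cos\theta)\,z^k .
\]
Corollary~\ref{cor:positive} states that the Ces\`aro means of order
$2\beta+1$ of this series are nonnegative at $z=1$. This is the classical
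theorem of Kogbetliantz~\cite{Kog} on ultraspherical expansions. The corollary
extends it to all real stable polynomials.
\end{example}

\section{Negative coefficients below the critical order}
\label{sec:negative}

In this section, we show that the order in Corollary~\ref{cor:positive} cannot
be lowered. Below that order, a single Ces\`aro step can amplify a function that
is bounded by one. Using many variables makes the amplification exponentially
large, and one further variable turns it into a change of sign.

For $0<\rho<1$ and $m\geq1$, consider the multiaffine polynomial
\begin{equation}
\label{eqn:q}
q_{\rho,m}(z_0,\dots,z_m)=\prod_{j=1}^m(1+\rho z_j)+z_0\prod_{j=1}^m(\rho+z_j).
\end{equation}
Its constant term is $1$. It is stable, because $|\rho+z|<|1+\rho z|$ for
$z\in\DD$.

\begin{proposition}
\label{prop:negative}
Let $b>0$ and $0<\alpha<b+2$. There exists $\rho\in(0,1)$ such that, for all
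sufficiently large $m$,
\[
[z_0z_1\cdots z_m]\ q_{\rho,m}^{-b}\prod_{j=0}^m(1-z_j)^{-\alpha}<0 .
\]
\end{proposition}

\begin{proof}
Expanding in $z_0$ gives
\[
q_{\rho,m}^{-b}=\prod_{j=1}^m(1+\rho z_j)^{-b}
-b\,z_0\prod_{j=1}^m(\rho+z_j)(1+\rho z_j)^{-b-1}+O(z_0^2).
\]
The coefficient in question is thus $\alpha u^m-b\,v^m$, where
\begin{align*}
u&=[t]\,(1-t)^{-\alpha}(1+\rho t)^{-b}=\alpha-b\rho,\\
v&=[t]\,(1-t)^{-\alpha}(\rho+t)(1+\rho t)^{-b-1}=1+\alpha\rho-(b+1)\rho^2 .
\end{align*}
With $\delta=\alpha-(b+1)\rho$, we have
\[
v-u=(1-\rho)(1-\delta)\qquad\text{and}\qquad v+u=(1+\rho)(1+\delta).
\]
As $\rho$ ranges over $(0,1)$, the number $\delta$ ranges over
$(\alpha-b-1,\alpha)$. This interval meets $(-1,1)$, since $0<\alpha<b+2$.
Choose $\rho$ with $|\delta|<1$. Then $v>|u|$, so $\alpha u^m-b\,v^m<0$ for all
large $m$.
\end{proof}

\begin{example}
Let $b=1$, $\alpha=2$ and $\rho=3/4$. Then $u=5/4$ and $v=11/8$, and
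$2u^m-v^m$ is negative for $m\geq8$. So the arithmetic (order one) means of the
reciprocal of a stable multiaffine polynomial in nine variables can change sign
on $[0,1]^9$. By Corollary~\ref{cor:positive}, the means of order two never do,
in any number of variables.
\end{example}

\section{The critical order and complete monotonicity}
\label{sec:proofs}

In this section, we prove the two theorems stated in the introduction and then
turn to applications.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
That (1) implies (2) is Corollary~\ref{cor:positive}(1).

Assume (2), and let $p$ be as in (3). Each $\sigma^a_N(p^{-\beta})$ is real,
positive at the origin, and nowhere zero on $[0,1)^n$. It is therefore
nonnegative at $(1,\dots,1)$, and (3) follows from~\eqref{eqn:atOne}.

Finally, suppose that $\alpha<\beta d+2$. Apply
Proposition~\ref{prop:negative} with $b=\beta d$, and set $p=q_{\rho,m}^{\,d}$
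for large $m$. This polynomial is real and stable, it has degree $d$ in each
variable, and $p(0)=1$. Since $p^{-\beta}=q_{\rho,m}^{-b}$, it violates (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Write $F=x^{-a}P^{-\beta}$. Suppose first that $P$ has the half-plane property.
Fix $c\in\RR_{>0}^n$, and substitute $x_j=c_j(1-z_j)$. This maps $\DD^n$ into
$\HH^n$, so $P$ becomes a real stable polynomial $p(z)$. It has degree at most
$d_j$ in $z_j$, and $p(0)=P(c)>0$. By Taylor's formula and
Corollary~\ref{cor:positive}(2) with $h=1$,
\[
\frac{c^N}{N!}\,(-1)^{|N|}\partial^NF(c)
=c^{-a}\,[z^N]\,(1-z)^{-a}p(z)^{-\beta}\geq0
\]
for all $N\in\NN^n$. As $c$ was arbitrary, $F$ is completely monotone.

The reverse implication is essentially~\cite[Corollary~2.3]{SS}. By the
Bernstein--Hausdorff--Widder--Choquet theorem (see~\cite[Section~2]{KMS}), a
completely monotone function on $\RR_{>0}^n$ is the Laplace transform of a
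positive measure on $\RR_{\geq0}^n$. In particular, it extends holomorphically
to $\HH^n$. So if $F$ is completely monotone, then $P^{-\beta}=x^aF$ has a
holomorphic extension $W$ to $\HH^n$. The function $\log|W|+\beta\log|P|$ is
real analytic on the connected dense open set
$\{x\in\HH^n\mid W(x)P(x)\neq0\}$, and it vanishes near $\RR_{>0}^n$. Hence
$|W|\,|P|^\beta=1$ on that set, and by continuity on all of $\HH^n$. Therefore
$P$ has no zeros in $\HH^n$.
\end{proof}

\begin{remark}
\label{rmk:lower}
The exponents in Theorem~\ref{thm:CM} must grow linearly with $\beta d$. The
polynomial $P=(1+x_1x_2)^d$ has the half-plane property. If
$F=(x_1x_2)^{-\alpha}P^{-\beta}$ is completely monotone, then its representation
as a Laplace transform gives
$|F(\varepsilon+i,\varepsilon+i)|\leq F(\varepsilon,\varepsilon)$. As
$\varepsilon\to0$, the left hand side has order $\varepsilon^{-\beta d}$ and the
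right hand side has order $\varepsilon^{-2\alpha}$. Thus
$\alpha\geq\beta d/2$. We do not know the best exponent between $\beta d/2$ and
$\beta d+2$. Proposition~\ref{prop:negative} does not decide this, since the
polynomials~\eqref{eqn:q} have zeros with $\Re z_j<1$ for all $j$.
\end{remark}

For multiaffine polynomials, Theorem~\ref{thm:CM} gives a threshold that is
independent of the polynomial and of the dimension.

\begin{corollary}
\label{cor:multiaffine}
Let $P\in\RR[x_1,\dots,x_n]$ be multiaffine, be positive on $\RR_{>0}^n$, and
have the half-plane property. Then $(x_1\cdots x_n)^{-\beta-2}P^{-\beta}$ is
completely monotone for every $\beta>0$. Moreover,
$(x_1^3\cdots x_n^3\,P)^{-\beta}$ is completely monotone for every $\beta\geq1$.
\end{corollary}

\begin{proof}
Take $d_j=1$ in Theorem~\ref{thm:CM}, and note that $3\beta\geq\beta+2$ when
$\beta\geq1$.
\end{proof}

\begin{remark}
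\label{rmk:SS}
Corollary~\ref{cor:multiaffine} applies to every $E_{r,n}$, and to the spanning
tree polynomial of every connected graph. Scott and Sokal conjectured that, for
$2\leq r\leq n$ and $\beta>0$, the function $E_{r,n}^{-\beta}$ itself is
completely monotone exactly when
$\beta\geq(n-r)/2$~\cite[Conjecture~1.11]{SS}. Necessity was proved
in~\cite{KMS}, so the monomial in the corollary cannot be omitted. Our argument
relies on that monomial, and it does not establish the sufficiency part of the
conjecture.
\end{remark}

We end with a probabilistic consequence. For a covariance matrix $C$ and
$T=\diag(t_1,\dots,t_n)$, the function $\det(I+CT)^{-\beta}$ is the Laplace
transform of a multivariate gamma distribution when $2\beta$ is a positive
integer. For every other $\beta>0$, there are covariance matrices for which it
is not the Laplace transform of a positive measure~\cite{SS,Branden}. The next
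result shows that adding independent gamma variables of shape $\beta+2$ always
repairs this.

\begin{corollary}
\label{cor:gamma}
Let $C$ be a positive semidefinite Hermitian $n\times n$ matrix, and let
$S=\diag(s_1,\dots,s_n)$ satisfy $s_j>0$ and $C\preceq S$. For every $\beta>0$,
the function
\[
\det(I+CT)^{-\beta}\prod_{j=1}^n(1+s_jt_j)^{-\beta-2}
\]
is the Laplace transform of a probability measure on $\RR_{\geq0}^n$.
\end{corollary}

\begin{proof}
Let $X=\diag(x_1,\dots,x_n)$, and set
\[
M(x)=I-C^{1/2}S^{-1}C^{1/2}+C^{1/2}XC^{1/2}
\qquad\text{and}\qquad P(x)=\det M(x).
\]
The polynomial $P$ is real. It is multiaffine, because each $x_j$ multiplies a
matrix of rank at most one. Since $C\preceq S$, the matrix
$I-C^{1/2}S^{-1}C^{1/2}$ is positive semidefinite, and it acts as the identity
on the kernel of $C^{1/2}$. Hence the Hermitian part of $M(x)$ is positive
definite for $x\in\HH^n$. So $P$ has the half-plane property and is positive on
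$\RR_{>0}^n$.

By Corollary~\ref{cor:multiaffine}, the function
$(x_1\cdots x_n)^{-\beta-2}P^{-\beta}$ is the Laplace transform of a positive
measure $\mu$ on $\RR_{\geq0}^n$. Substitute $x_j=t_j+1/s_j$, so that $P$
becomes $\det(I+CT)$. The function in the statement is then the Laplace
transform of a positive multiple of $\exp\big(-\sum_jy_j/s_j\big)\,\mu(dy)$.
Its value at $t=0$ is $1$.
\end{proof}

\end{document}
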